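\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm,hyperref}

\newtheorem{SATZ}{Theorem}[subsection]
\newtheorem{HAUPTSATZ}[SATZ]{Main Theorem}
\newtheorem{LEMMA}[SATZ]{Lemma}
\newtheorem{PROP}[SATZ]{Proposition}
\newtheorem{KOR}[SATZ]{Corollary}
\theoremstyle{definition}
\newtheorem{DEF}[SATZ]{Definition}
\newtheorem{BEM}[SATZ]{Remark}
\newtheoremstyle{bare}{}{}{\normalfont}{}{\bfseries}{.}{.5em}{\thmnumber{#2}}
\theoremstyle{bare}
\newtheorem{PAR}[SATZ]{}

\newcommand{\DD}{\mathbb{D}}
\newcommand{\SSS}{\mathbb{S}}
\newcommand{\AAA}{\mathbb{A}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\cart}{\mathrm{cart}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\Cat}{\mathrm{Cat}}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\Hom}{Hom}
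\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\El}{El}
\DeclareMathOperator{\Sh}{Sh}
\DeclareMathOperator{\dia}{dia}
\DeclareMathOperator{\hocolim}{hocolim}
\DeclareMathOperator{\holim}{holim}

\title{Strong (co)homological descent for arbitrary fibered derivators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Abstract}

H\"ormann's descent theorem for Cartesian objects of a local fibered derivator assumes that the fibers are stable and well-generated. We show that every \v{C}ech weak equivalence of diagrams induces an equivalence on Cartesian objects, with no hypothesis on the fibers. We also prove that the morphisms inducing such an equivalence form a localizer in two settings which involve neither stability nor generators. An example shows that they do not form a localizer in general, even if the fibers are stable.

\section*{Introduction}

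\subsection*{Descent of Cartesian objects}

Let $\cS$ be a site and let $\DD\to\SSS$ be a fibered derivator over it in the sense of H\"ormann \cite{Hor15}. To a diagram $D$ in $\cS$ it attaches a category $\DD(D)^{\cart}$ of Cartesian objects. When $D$ presents a stack, this is the natural candidate for the category of coefficients on that stack, and one has to know that it is independent of the presentation. A morphism of diagrams is called a \emph{strong $\DD$-equivalence} if it induces an equivalence between these categories.

The main theorem of \cite{Hor15} has two parts. The part on weak $\DD$-equivalences needs only that $\DD$ is local. The other part says that the strong $\DD$-equivalences form a localizer if, in addition, $\DD$ is infinite and has stable, compactly generated fibers. Its homological variant is confined to the category $\Cat'(\cS)$ of diagrams made of universally $\DD$-local morphisms. The later form of the theorem, which is used in \cite{Hor21} and recalled in \cite[Theorem 5.6]{Hor22}, allows all diagrams and asks for stable, well-generated fibers. For small $\cS$ the smallest localizer is the class of \v{C}ech weak equivalences \cite{Hor21}, so these are then strong $\DD$-equivalences.

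The conditions on the fibers enter through Brown representability, and they exclude unstable coefficients. This leaves two questions about an \emph{arbitrary} local fibered derivator $\DD$.
\begin{enumerate}
\item[Q1:] Is every \v{C}ech weak equivalence a strong $\DD$-equivalence?
\item[Q2:] Do the strong $\DD$-equivalences form a localizer?
\end{enumerate}

\subsection*{Results}

Main Theorem \ref{MAIN} settles both questions. The answer to Q1 is yes. The fibers need not be stable, pointed, strong or generated by a set, and $\DD$ need not be infinite. No larger class of morphisms has this property (Proposition \ref{SHARP}).

The answer to Q2 is no: the gluing axiom (L3) of a localizer can fail for an infinite local fibered derivator with stable fibers. However, (L3) always holds on $\Cat'(\cS)$. It holds for all diagrams if $\DD$ is infinite, its fibers are strong, and the pull-backs along covers have right adjoints. This covers the stable well-generated case, and also every local fibered derivator coming from presentable $\infty$-categories. The counterexample shows that the condition on adjoints cannot be omitted. Finally, axiom (L4) holds if and only if $\DD$ satisfies a mild non-degeneracy condition, which has to be added to the statement in \cite{Hor15} as well (Remark \ref{DEGENERATE}).

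As in \cite{Hor21}, our base is a category with finite limits and our domain is $\Cat$. We do not treat the more general bases and domains admitted in \cite{Hor15}. We also do not know whether ``infinite'' and ``strong'' are needed in the second positive answer to Q2.

\subsection*{Earlier work}

For ordinary derivators, Q1 was answered by Cisinski \cite{Cis09}, who also proved that Cartesian projectors exist in that case. We use his theorem, and Lemmas \ref{OPFIB} and \ref{LFOUR} adapt his formal version of Quillen's Theorem A and the treatment of (L4) in \cite{Hor15}. If $\DD$ comes from a functor to $\infty$-categories, Q1 can be deduced from Beck--Chevalley descent \cite[\S 4.7.5]{HA}. That argument forms limits of $\infty$-categories and is not available for an abstract derivator.

The deduction of (L3) from well-behaved projectors is H\"ormann's; what we add is a formula for them. Explicit projectors for certain special diagrams appear in \cite{Hor17}. Our other tools are modelled on the path factorization of \cite{Bro73}, the reduction to morphisms with a section in \cite[Expos\'e V$^{\mathrm{bis}}$]{SGA4}, and the approximation property of Waldhausen and Cisinski \cite{Cis10}.

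\subsection*{Overview}

Section \ref{SECSTRONG} states the main theorem and deals with the axioms other than (L3). In section \ref{SECCECH} we attach a path diagram to a morphism of diagrams and answer Q1. Section \ref{SECPROJ} uses the same diagram to construct Cartesian projectors. Section \ref{SECAPPROX} proves (L3) without projectors, by successive approximation. Section \ref{SECEX} contains the examples.

\section*{Notation}

Throughout, $\cS$ is a locally small category with finite limits and a Grothendieck pre-topology, and $\SSS$ is the associated pre-derivator. For a functor $\alpha: I\to J$ and $j\in J$ we write $I/j$ and $j\backslash I$ for the categories of pairs $(i,\alpha(i)\to j)$ and $(i,j\to\alpha(i))$. A category is \emph{trivial} if it is equivalent to the final category $\cdot$. References to \cite{Hor15} follow the numbering of the arXiv version dated October 20, 2015.

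\section{Strong $\DD$-equivalences}\label{SECSTRONG}

\subsection{Local fibered derivators}

\begin{PAR}
An object of the 2-category $\Cat(\cS)$ is a \emph{diagram} $D=(I,F)$, with $I$ small and $F:I\to\cS$. A morphism $w:D_1\to D_2$ is a pair of a functor $\alpha:I_1\to I_2$ and a transformation $f:F_1\to\alpha^*F_2$. It is of \emph{pure diagram type} if $f=\id$. The 2-morphisms are the natural transformations compatible with the $f$'s. We write $T$ for $(\cdot,T)$. Given $D\to T$ and $U\to T$, we put $D_U=(I,F\times_TU)$ and denote the projection by $\pr:D_U\to D$. The Grothendieck construction of a functor $K\to\Cat(\cS)$, $k\mapsto R_k$, is written $\int_kR_k$. It is opfibered over $K$ with fibers $R_k$.
\end{PAR}

\begin{PAR}
Let $\DD\to\SSS$ be a (left and right) fibered derivator, and put $\DD(D)=\DD(I)_F$. A morphism $w$ gives the functor $w^*=f^\bullet\alpha^*$, with left adjoint $w_!=\alpha_!f_\bullet$. If $w$ is of pure diagram type, there is also a right adjoint $w_*$.

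An object $X\in\DD(D)$ is \emph{Cartesian} if the structure morphism $X(i)\to F(\mu)^\bullet X(j)$ is invertible for every $\mu:i\to j$. Given a functor $I\to E$, it is \emph{$E$-Cartesian} if this holds for the $\mu$ lying over identities. We call $w$ a \emph{strong $\DD$-equivalence}, or just \emph{strong}, if $w^*:\DD(D_2)^{\cart}\to\DD(D_1)^{\cart}$ is an equivalence. These morphisms form the class $\cW_\DD$.

The \emph{fibers} of $\DD$ are the derivators $\DD_D:K\mapsto\DD(K\times D)$. Each $w^*$ extends to a right adjoint morphism between fibers. Hence it commutes with homotopy limits, and $E$-Cartesian objects are closed under homotopy limits. A derivator $\AAA$ is \emph{strong} if $\AAA(K\times\Delta_1)\to\Fun(\Delta_1,\AAA(K))$ is full and essentially surjective for all $K$. A pre-derivator is \emph{infinite} if it takes arbitrary coproducts to products.
\end{PAR}

\begin{PAR}
A morphism $f:U\to T$ in $\cS$ is \emph{$\DD$-local} if $f^\bullet$ commutes with homotopy colimits and the exchange morphism $g'_\bullet f'^\bullet\to f^\bullet g_\bullet$ is invertible for every $g:T'\to T$. Here $f'$ and $g'$ are the base changes of $f$ and $g$. It is \emph{universally $\DD$-local} if all its base changes are $\DD$-local. The diagrams $(I,F)$ with all $F(\mu)$ universally $\DD$-local form the full subcategory $\Cat'(\cS)$.

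One calls $\DD$ \emph{local} if, for every cover $\{f_k:U_k\to T\}$, the $f_k$ are $\DD$-local and the $f_k^\bullet$ are jointly conservative. Covers are stable under base change. So the $f_k$ are then universally $\DD$-local, and the functors $\pr^*:\DD(D)\to\DD(D_{U_k})$ are jointly conservative for every $D\to T$.

\emph{In sections \ref{SECSTRONG}--\ref{SECAPPROX}, $\DD$ is a local fibered derivator.}
\end{PAR}

\begin{PAR}
We use the following facts from \cite[1.3.5, 1.3.23, 1.6.9, 2.5.8]{Hor15}. The isomorphisms in (K1)--(K3) are the exchange morphisms.
\begin{enumerate}
\item[(K1)] If $\alpha$ is a morphism of opfibrations over $E$, then $w_!$ commutes with restriction to the fibers over $E$. In particular, if $\alpha$ is an opfibration and $p_j:D_{1,j}\to F_2(j)$ is the fiber of $w$ over $j$, then $(w_!X)(j)\cong p_{j!}(X|_{D_{1,j}})$.
\item[(K2)] If $w$ is of pure diagram type, then $(w_*X)(j)\cong p_{j*}\iota_j^*X$. Here $\iota_j$ and $p_j$ are the morphisms from the constant diagram $(j\backslash I_1,F_2(j))$ to $D_1$ and to $F_2(j)$.
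\item[(K3)] If $w$ is a morphism over $T$ and the base changes of $U\to T$ to the $F_2(j)$ are $\DD$-local, then $w_{U!}\,\pr^*\cong\pr^*w_!$.
\item[(K4)] A 2-morphism $w\Rightarrow w'$ induces an isomorphism $w^*X\to w'^*X$ for Cartesian $X$. So a morphism which is invertible up to chains of 2-morphisms (a \emph{homotopy equivalence}) is strong.
\end{enumerate}
\end{PAR}

\subsection{Localizers and the main theorem}

\begin{DEF}[{\cite[2.2.3]{Hor15}}]
A class $\cW$ of morphisms of diagrams is a \emph{localizer} if the following hold.
\begin{enumerate}
\item[(L1)] $\cW$ contains the identities and satisfies 2-out-of-3. If $ps=\id$ and $sp\in\cW$, then $p\in\cW$.
\item[(L2)] If $I$ has a final object $e$, then $(I,F)\to F(e)$ is in $\cW$.
\item[(L3)] Let $w:D_1\to D_2$ be a morphism over $(E,F_3)$, and let a cover of each $F_3(e)$ be given. Put $D_k/e=(I_k/e,F_k)$, a diagram over $F_3(e)$. If $(D_1/e)_U\to(D_2/e)_U$ is in $\cW$ for all $e$ and all members $U\to F_3(e)$ of the covers, then $w\in\cW$.
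\item[(L4)] Let $w:(I,\alpha^*F)\to(E,F)$ be of pure diagram type. If $(e\backslash I,F(e))\to F(e)$ is in $\cW$ for all $e$, then $w\in\cW$.
\end{enumerate}
\end{DEF}

\begin{PAR}\label{NERVE}
Let $\cS_0\subset\cS$ be a small full subcategory closed under finite limits, equipped with those covers of $\cS$ which it contains. For a diagram $D$ in $\cS_0$ and $V\in\cS_0$, let $D(V)$ be the category of pairs $(i,V\to F(i))$. The \emph{nerve} $ND$ is the simplicial presheaf which sends $V$ to the nerve of $D(V)$. It is the homotopy colimit of the presheaves represented by the $F(i)$.

We call $w$ an \emph{objectwise equivalence} if, for some $\cS_0$, the map $Nw$ is a weak equivalence at every $V$. We call it a \emph{\v{C}ech weak equivalence} if, for some $\cS_0$, the map $Nw$ becomes invertible in the $\infty$-topos $\Sh(\cS_0)$ of sheaves (not hypercompleted). Both properties persist when $\cS_0$ is enlarged. Indeed, left Kan extension of presheaves of spaces along the inclusion preserves colimits, finite limits and representables, hence also nerves and covering sieves.
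\end{PAR}

\begin{DEF}
We call $\DD$ \emph{non-degenerate} if $\DD(T')$ is trivial whenever there is a morphism $T'\to T$ with $\DD(T)$ trivial. We also consider the condition:
\begin{enumerate}
\item[(R)] For every $D\to T$ and every member $U\to T$ of a cover, $\pr^*:\DD(D)\to\DD(D_U)$ has a right adjoint $\pr_*$.
\end{enumerate}
\end{DEF}

\begin{HAUPTSATZ}[left]\label{MAIN}
Let $\DD\to\SSS$ be a local fibered derivator.
\begin{enumerate}
\item Every \v{C}ech weak equivalence is a strong $\DD$-equivalence.
\item The class $\cW_\DD$ satisfies (L1) and (L2), and it satisfies (L3) whenever $D_2\in\Cat'(\cS)$. It satisfies (L4) if and only if $\DD$ is non-degenerate. In particular, for non-degenerate $\DD$ it restricts to a localizer in $\Cat'(\cS)$.
\item If $\DD$ is infinite, has strong fibers and satisfies (R), then $\cW_\DD$ satisfies (L3) in all of $\Cat(\cS)$. It is then a localizer if and only if $\DD$ is non-degenerate.
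\end{enumerate}
On the other hand:
\begin{enumerate}
\item[4.] There are a finite lattice $\cS$ with a pre-topology and a non-degenerate, infinite, local fibered derivator over it with strong, stable fibers, for which $\cW_\DD$ violates (L3).
\end{enumerate}
\end{HAUPTSATZ}

None of the hypotheses involves generators, so the theorem may be applied to $I\mapsto\DD(I^{\op})^{\op}$. This gives the \emph{right} (cohomological) variant, which concerns colocal fibered derivators, coCartesian objects and colocalizers, and has left adjoints in (R).

\begin{BEM}
Suppose that $\DD$ is infinite with stable, perfectly generated (for example well-generated) fibers. Stability includes strongness by the conventions of \cite{Hor15}. The functor $\pr^*$ in (R) is exact and preserves coproducts, so (R) holds by Brown representability \cite[3.1.3, 3.1.6]{Hor15}. Thus part 3 applies to the fibered derivators treated previously.
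\end{BEM}

\subsection{Elementary criteria}

Axiom (L1) is clear for $\cW_\DD$, and (L2) follows from (K4). Note that $p:R\to T$ is strong if and only if $p^*:\DD(T)\to\DD(R)$ is fully faithful with essential image $\DD(R)^{\cart}$.

\begin{LEMMA}\label{OPFIB}
Let $w:D_1\to D_2$ be such that $\alpha$ is an opfibration and all fibers $p_j:D_{1,j}\to F_2(j)$ are strong. Then $w^*:\DD(D_2)\to\DD(D_1)$ is fully faithful, its essential image consists of the $I_2$-Cartesian objects, and $w$ is strong.
\end{LEMMA}
\begin{proof}
By (K1), the counit $w_!w^*\to\id$ is invertible, and the unit $X\to w^*w_!X$ is invertible exactly when $X$ is Cartesian on every fiber. It remains to see that $Y$ is Cartesian if $w^*Y$ is. Let $\mu:j\to j'$. Apply $p_j^*$ to $Y(j)\to F_2(\mu)^\bullet Y(j')$ and evaluate at an object $i$ over $j$. The result is the structure morphism of $w^*Y$ along a lift $i\to i'$ of $\mu$, so it is invertible. Now use that $p_j^*$ is conservative.
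\end{proof}

\begin{LEMMA}\label{LFOUR}
Let $w:(I,\alpha^*F)\to(E,F)$ be of pure diagram type, and let all $p_e:(e\backslash I,F(e))\to F(e)$ be strong. If all $e\backslash I$ are non-empty, or if $\DD$ is non-degenerate, then $w$ is strong.
\end{LEMMA}
\begin{proof}
For Cartesian $Y$ we have $p_e^*Y(e)\cong\iota_e^*w^*Y$. Hence the unit $Y\to w_*w^*Y$ is invertible by (K2).

Now let $X$ be Cartesian and put $Y=w_*X$. Since $\iota_e^*X$ is Cartesian, (K2) shows that $p_e^*Y(e)\to\iota_e^*X$ is invertible. This means that the composite
\[ Y(e)\to F(\nu)^\bullet Y(\alpha i)\to F(\nu)^\bullet X(i) \]
is invertible for every $\nu:e\to\alpha(i)$. Taking $\nu=\id$ gives $w^*Y\cong X$. It follows that the structure morphism of $Y$ along every such $\nu$ is invertible.

Let $\mu:e\to e'$ be arbitrary. If there is some $\nu':e'\to\alpha(i)$, the structure morphisms along $\nu'$ and $\nu'\mu$ are invertible, and hence so is the one along $\mu$. Otherwise $e'\backslash I=\emptyset$, so $\DD(F(e'))$ is trivial. Then $\DD(F(e))$ is trivial by non-degeneracy, and there is nothing to check. Thus $Y$ is Cartesian.
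\end{proof}

\begin{BEM}\label{DEGENERATE}
Conversely, (L4) forces non-degeneracy. Let $T'\to T$ be given with $\DD(T)$ trivial. The inclusion of $T'$ into $(\Delta_1,T'\to T)$ satisfies the hypothesis of (L4), its slices being $\cdot$ and $\emptyset$. By (L2) the conclusion of (L4) reads $\DD(T')\simeq\DD(T)$.

The condition can fail for stable, compactly generated fibers: take $\cS=\Delta_1$ with the trivial topology and the fibers $D(\mathbb Z)$ and $0$. It does not appear in \cite{Hor15}, where the verification of (L4) treats the slices as contractible. This does not affect the applications to the smallest localizer, which need (L4) only for contractible slices \cite[Introduction]{Hor21}.
\end{BEM}

\begin{PAR}\label{SETUP}
Suppose that the hypothesis of (L3) holds for $\cW_\DD$. Put $\wt D_k=\int_{e\in E}D_k/e$, let $\iota_e:D_k/e\to\wt D_k$ be the inclusion, and let $\wt w:\wt D_1\to\wt D_2$ be induced by $w$. For a pair $\lambda=(e,U)$ as in (L3) put $D_{k,\lambda}=(D_k/e)_U$ and
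\[ \cA_k=\DD(\wt D_k)^{E\text{-}\cart},\qquad \cA_{k,\lambda}=\DD(D_{k,\lambda})^{\cart},\qquad r_\lambda=\pr^*\iota_e^*:\cA_k\to\cA_{k,\lambda}. \]
Let $G=\wt w^*:\cA_2\to\cA_1$, and let $G_\lambda:\cA_{2,\lambda}\to\cA_{1,\lambda}$ be the pull-back along $w_\lambda:D_{1,\lambda}\to D_{2,\lambda}$. The $G_\lambda$ are equivalences, $r_\lambda G\cong G_\lambda r_\lambda$, and the $r_\lambda$ are jointly conservative. In particular $G$ is conservative.
\end{PAR}

\begin{LEMMA}\label{REDUCTION}
If $G$ is an equivalence, then $w$ is strong.
\end{LEMMA}
\begin{proof}
The projections $\wt D_k\to D_k$ are homotopy equivalences, so we may replace $w$ by $\wt w$. We have to show that $Y\in\cA_2$ is Cartesian if $GY$ is. Every morphism in the category underlying $\wt D_2$ is a coCartesian one followed by one in a fiber. So it suffices that, for each $\nu:e\to e'$ with induced morphism $\wt\nu:D_2/e\to D_2/e'$, the morphism $\iota_e^*Y\to\wt\nu^*\iota_{e'}^*Y$ be invertible. This is a morphism of Cartesian objects which becomes invertible on $D_1/e$. It therefore becomes invertible on every $D_{2,(e,U)}$, because $G_{(e,U)}$ is conservative. By locality it is invertible.
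\end{proof}

\section{Descent along \v{C}ech weak equivalences}\label{SECCECH}

In this section all diagrams have values in a fixed $\cS_0$ as in \ref{NERVE}.

\subsection{Diagrams and simplicial presheaves}

\begin{PAR}
We have $N(D_U)=ND\times_TU$, and $N\int_kR_k\simeq\hocolim_kNR_k$ by Thomason's theorem \cite{Tho79}. For a simplicial presheaf $X$, let $\El X$ be the diagram whose objects are the triples $(V,[n],x\in X(V)_n)$, the value at such a triple being $V$. The functor from $(\El X)(V)$ to the category of simplices of $X(V)$ given by restriction has a left adjoint. So the last vertex maps yield natural objectwise equivalences
\[ N\El X\to X\qquad\text{and}\qquad\El ND\to D. \]
If $X$ or $D$ lies over an object $T$, these are morphisms over $T$.
\end{PAR}

\begin{PAR}\label{TOPOS}
Sheafification is left exact, and the morphisms which it inverts form the smallest strongly saturated class containing the covering sieves \cite[6.2.2.7, 5.5.4.15]{HTT}. In particular, \v{C}ech weak equivalences are stable under homotopy base change.

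A \v{C}ech weak equivalence $u$ over $T$ is also one for the site $\cS_0/T$. Indeed, $u\times T$ is one, because $-\times T$ preserves colimits and covering sieves, and $u$ is a base change of $u\times T$.
\end{PAR}

We need the following case of Cisinski's theorem \cite[Corollary 3.7]{Cis09}: \emph{if $\AAA$ is a derivator and $K$ has weakly contractible nerve, then $\AAA(\cdot)\to\AAA(K)^{\cart}$ is an equivalence.}

\begin{LEMMA}\label{BASE}
An objectwise equivalence $p:R\to T$ is strong.
\end{LEMMA}
\begin{proof}
Let $R=(I,F)$. Let $\widehat R$ be the diagram of triples $(V,i,V\to F(i))$ with $V\in\cS_0$, with value $V$. The projection $\widehat R\to R$ is a homotopy equivalence, with inverse $i\mapsto(F(i),i,\id)$. The same holds for $\widehat T\to T$.

The morphism $\widehat R\to\widehat T$ is of pure diagram type, and its underlying functor is a fibration. Its fibers are those of the functors $R(V)\to\Hom(V,T)$, so they are weakly contractible. Hence so are the slices occurring in (L4). Cisinski's theorem for the derivators $\DD_V$ and Lemma \ref{LFOUR} show that $\widehat R\to\widehat T$ is strong.
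\end{proof}

\subsection{The path diagram}

\begin{PAR}
Let $w:D_1\to D_2$ be a morphism. Put $Z=\mathrm{Ex}^\infty ND_2$ and $D_k/i=(I_k/i,F_k)$ for $i\in I_k$. For $(i,j)\in I_1\times I_2$ define
\[ Q(i,j)=N(D_1/i)\times_ZZ^{\Delta_1}\times_ZN(D_2/j). \]
This is a simplicial presheaf over $F_1(i)\times F_2(j)$, functorial in $(i,j)$. The morphisms $D_k/i\to F_k(i)$ are objectwise equivalences and $Z$ is objectwise fibrant. Therefore $Q(i,j)$ is a model of the homotopy fiber product $F_1(i)\times^h_{ND_2}F_2(j)$.

The \emph{path diagram} of $w$ is
\[ P(w)=\int_{(i,j)}\El Q(i,j). \]
It has projections $s:P(w)\to D_1$ and $t:P(w)\to D_2$, whose underlying functors are opfibrations. Put $D_1^\flat=\int_i\El N(D_1/i)$, with projection $q:D_1^\flat\to D_1$. Constant paths give maps $N(D_1/i)\to Q(i,\alpha i)$, hence a morphism $\delta:D_1^\flat\to P(w)$ with
\[ s\delta=q,\qquad t\delta=wq. \]
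All of this is functorial in $w$.
\end{PAR}

\begin{LEMMA}\label{PATH}
\begin{enumerate}
\item The fibers of $s$ and $q$ are strong, so Lemma \ref{OPFIB} applies to both.
\item The nerve of the fiber $P_j\to F_2(j)$ of $t$ is the homotopy base change of $Nw$ along $F_2(j)\simeq N(D_2/j)\to ND_2$.
\item There is a natural isomorphism $t^*Y\cong s^*w^*Y$ for Cartesian $Y$. Hence $w^*$ is fully faithful (resp.\ an equivalence) on Cartesian objects if $t^*$ is.
\end{enumerate}
\end{LEMMA}
\begin{proof}
Homotopy colimits of simplicial presheaves commute with homotopy base change, and $\hocolim_iN(D_k/i)\simeq ND_k$. Thus
\[ \hocolim_jQ(i,j)\simeq F_1(i),\qquad\hocolim_iQ(i,j)\simeq ND_1\times^h_{ND_2}F_2(j). \]
The second formula is 2. By the first, the fibers of $s$ are objectwise equivalences, as are those of $q$. So 1 follows from Lemma \ref{BASE}.

For 3, put $Y'=s_!t^*Y$. By 1 the unit $t^*Y\to s^*Y'$ is invertible. Applying $\delta^*$ gives $q^*w^*Y\cong q^*Y'$, and $q^*$ is fully faithful. The last assertion follows since $s$ is strong.
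\end{proof}

\begin{KOR}\label{OBJECTWISE}
Every objectwise equivalence is strong.
\end{KOR}
\begin{proof}
The fibers of $t$ are objectwise equivalences. So $t$ is strong by Lemmas \ref{BASE} and \ref{OPFIB}.
\end{proof}

\subsection{From weak to strong descent}

For $p:R\to T$ let $h_T(R)=p_!p^*$, an endofunctor of $\DD(T)$ which is covariant in $R$. We have $\Hom(h_T(R)A,B)=\Hom(p^*A,p^*B)$, and $p^*A$ and $p^*B$ are Cartesian. So $h_T$ inverts objectwise equivalences over $T$, by Corollary \ref{OBJECTWISE}.

\begin{LEMMA}\label{FAMILY}
Let $(K,H)$ be a diagram, and let $R_k\to R'_k\to H(k)$ be morphisms natural in $k\in K$. Let $b:\int_kR_k\to(K,H)$ and $b':\int_kR'_k\to(K,H)$ be the projections. If all $h_{H(k)}(R_k)\to h_{H(k)}(R'_k)$ are invertible, for example if the $R_k\to R'_k$ are objectwise equivalences, then $b_!b^*\to b'_!b'^*$ is invertible.
\end{LEMMA}
\begin{proof}
By (K1) we have $(b_!b^*X)(k)\cong h_{H(k)}(R_k)X(k)$, and likewise for $b'$.
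\end{proof}

The next lemma also follows from the weak part of the main theorem of \cite{Hor15} together with \cite{Hor21}. We give a direct proof.

\begin{LEMMA}\label{WEAK}
If $p:R\to T$ is a \v{C}ech weak equivalence, then $p_!p^*\to\id$ is invertible.
\end{LEMMA}
\begin{proof}
Let $\mathcal K$ be the class of morphisms of simplicial presheaves over $T$ which are inverted by $h_T\circ\El$. It contains the objectwise equivalences and satisfies 2-out-of-3. It is closed under homotopy colimits: apply Lemma \ref{FAMILY} with $H$ constant, and note that $\int_k\El X_k$ and $\El\hocolim_kX_k$ are joined by a natural chain of objectwise equivalences over $T$. So $\mathcal K$ is strongly saturated.

Let $g:V\to T$, and let $X\subset V$ be a sieve containing a cover $\{U_k\to V\}$. The morphisms $(\El X)_{U_k}\to U_k$ are objectwise equivalences. By (K3) and locality, $h_V(\El X)\to\id$ is invertible. Since $h_T=g_\bullet h_Vg^\bullet$ on diagrams over $V$, the inclusion $X\subset V$ lies in $\mathcal K$.

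By \ref{TOPOS}, the class $\mathcal K$ therefore contains $NR\to T$. Finally $h_T(\El NR)\cong h_T(R)$.
\end{proof}

\begin{proof}[Proof of Main Theorem \ref{MAIN}, 1]
\emph{Step 1: a \v{C}ech weak equivalence $w$ induces a fully faithful functor on Cartesian objects.} By Lemma \ref{PATH} and \ref{TOPOS}, the fibers of $t:P(w)\to D_2$ are \v{C}ech weak equivalences. Lemma \ref{WEAK} and (K1) give $t_!t^*\cong\id$. So $t^*$ is fully faithful, and Lemma \ref{PATH} applies.

\emph{Step 2: a \v{C}ech weak equivalence $p:R\to T$ is strong.} By Lemma \ref{WEAK}, $p^*$ is fully faithful. We must show that the unit $X\to p^*p_!X$ is invertible for Cartesian $X$. By (K3) and locality, this may be checked after base change to the members of a cover of $T$. The map of presheaves $\pi_0NR\to T$ is locally surjective. We may therefore assume that $p$ has a section $\sigma:T\to R$.

The section is a \v{C}ech weak equivalence, by 2-out-of-3. The Cartesian objects $X$ and $p^*\sigma^*X$ have isomorphic images under $\sigma^*$. By Step 1 they are isomorphic. So $X$ lies in the essential image of $p^*$, and its unit is invertible.

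\emph{Step 3.} For a general \v{C}ech weak equivalence $w$, the fibers of $t$ are strong by Step 2. Hence $t$ is strong by Lemma \ref{OPFIB}, and $w$ is strong by Lemma \ref{PATH}.
\end{proof}

\begin{BEM}
Let $\cS$ be small. Apart from Lemma \ref{WEAK}, the three steps use only 2-out-of-3, stability under homotopy base change and local surjectivity. So they also apply to the local weak equivalences, which include all hypercovers. If $p_!p^*\cong\id$ for every local weak equivalence $p:R\to T$, then every local weak equivalence of diagrams is strong.
\end{BEM}

\section{Cartesian projectors}\label{SECPROJ}

\subsection{An explicit formula}

\begin{PROP}\label{PROJECTOR}
Let $e\mapsto D_e$ be a functor $E\to\Cat'(\cS)$, and put $D=\int_eD_e=(I,F)$.
\begin{enumerate}
\item The inclusion $\DD(D)^{E\text{-}\cart}\to\DD(D)$ has a left adjoint $\Box$.
\item The exchange morphism $\Box\,\iota_e^*\to\iota_e^*\,\Box$ for the inclusion $\iota_e:D_e\to D$ is invertible.
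\item Let $E=\cdot$, let $D\to T$ be given, and let $U\to T$ be universally $\DD$-local. Then the exchange morphism $\Box\,\pr^*\to\pr^*\Box$ is invertible.
\end{enumerate}
\end{PROP}
\begin{proof}
Choose $\cS_0$ containing all the objects involved. Put $P=\int_eP(\id_{D_e})$ and $D^\flat=\int_eD_e^\flat$, with the induced morphisms $s,t:P\to D$, $q:D^\flat\to D$ and $\delta:D^\flat\to P$. We claim that
\[ \Box=t_!s^*. \]

The diagram $P$ is opfibered over $I\times_EI$, so the functor underlying $s$ is an opfibration. The same holds for $q$. Their fibers are strong by Lemma \ref{PATH}, so Lemma \ref{OPFIB} applies to both. If $Y$ is $E$-Cartesian, then $t^*Y$ is Cartesian on the fibers of $s$. The proof of Lemma \ref{PATH}, 3 now gives a natural isomorphism $t^*Y\cong s^*Y$. Hence
\[ \Hom(t_!s^*X,Y)\cong\Hom(s^*X,s^*Y)\cong\Hom(X,Y). \]
For 1 it remains to show that $t_!s^*X$ is $E$-Cartesian. By (K1), the functor $t_!s^*$ commutes with restriction to the $D_e$, so we may assume $E=\cdot$.

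Let $\mu:j\to j'$ be a morphism of $I$. Let $P'$ be the base change of $P_{j'}\to F(j')$ along the $\DD$-local morphism $F(\mu)$. The transition $P_j\to P_{j'}$ factors through a morphism $a:P_j\to P'$. It commutes with the projections $b$ and $b'$ to the diagram $(I,i\mapsto F(i)\times F(j))$. Denote by $\pi_1$ and $\pi_2$ the morphisms from this diagram to $D$ and to $F(j)$. By (K1) and (K3), the structure morphism of $t_!s^*X$ along $\mu$ is the morphism
\[ \pi_{2!}\,b_!b^*\,\pi_1^*X\longrightarrow\pi_{2!}\,b'_!b'^*\,\pi_1^*X \]
induced by $a$. On the fibers over $i\in I$, the nerve of $a$ is the objectwise equivalence
\[ F(i)\times^h_{ND}F(j)\longrightarrow\bigl(F(i)\times^h_{ND}F(j')\bigr)\times_{F(j')}F(j). \]
So the structure morphism is invertible by Lemma \ref{FAMILY}. This proves 1, and gives a natural isomorphism $\Box\,\iota_e^*\cong\iota_e^*\,\Box$.

In the situation of 3, note that $D_U\in\Cat'(\cS)$. Consider the natural morphism $P(\id_{D_U})\to P(\id_D)_U$, where $P(\id_D)$ lies over $T$ by way of $t$. It commutes with the projections $b$ and $b'$ to $(I\times I,(i,j)\mapsto F(i)\times F(j)_U)$. Let $\pi_1$ and $\pi_2$ now be the morphisms from this diagram to $D$ and to $D_U$. Then $\Box\,\pr^*\cong\pi_{2!}b_!b^*\pi_1^*$, and $\pr^*\Box\cong\pi_{2!}b'_!b'^*\pi_1^*$ by (K3). On the fibers over $(i,j)$ the nerve of our morphism is
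\[ F(i)_U\times^h_{ND_U}F(j)_U\longrightarrow F(i)\times^h_{ND}F(j)_U. \]
This is an objectwise equivalence, because $N(D_U)=ND\times_TU$. Lemma \ref{FAMILY} gives a natural isomorphism $\Box\,\pr^*\cong\pr^*\Box$.

Finally, let $r$ be $\iota_e^*$ or $\pr^*$, and let $\eta:X\to\Box X$ be the unit. Since $\Box\eta$ is invertible and $\Box r\cong r\Box$, the morphism $\Box r\eta$ is invertible. As $r\Box X$ is Cartesian, this says that the exchange morphism $\Box rX\to r\Box X$ is invertible.
\end{proof}

\subsection{Diagrams of local morphisms}

\begin{proof}[Proof of Main Theorem \ref{MAIN}, 2]
The axioms other than (L3) were treated in section \ref{SECSTRONG}. Use the notation of \ref{SETUP} and assume $D_2\in\Cat'(\cS)$. Then the diagrams $D_2/e$ and $D_{2,\lambda}$ are in $\Cat'(\cS)$. By Proposition \ref{PROJECTOR}, the functors $G$ and $G_\lambda$ have the left adjoints $\Box\,\wt w_!$ and $\Box\,w_{\lambda!}$. By (K1), (K3) and the same proposition, the exchange morphism
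\[ \Box\,w_{\lambda!}\,r_\lambda\longrightarrow r_\lambda\,\Box\,\wt w_! \]
is invertible. So $r_\lambda$ carries the unit and counit for $G$ to those for $G_\lambda$, which are invertible. The $r_\lambda$ being jointly conservative, $G$ is an equivalence. Lemma \ref{REDUCTION} concludes the proof.
\end{proof}

\section{Approximation}\label{SECAPPROX}

\subsection{Cospans and towers}

Let $\AAA$ be an infinite strong derivator. The following lifting property is sometimes included in the definition of strongness, so we check that it follows from ours. Recall that restriction along a left adjoint functor does not change homotopy limits \cite[\S 1]{Gro13}.

\begin{LEMMA}\label{LIFT}
Let $K$ be a poset without chains $x<y<z$, or let $K=\N_0^{\op}$. Then $\dia:\AAA(K)\to\Fun(K,\AAA(\cdot))$ is full and essentially surjective.
\end{LEMMA}
\begin{proof}
In the first case write $K=K_0\sqcup K_1$, with all non-identity arrows going from $K_0$ to $K_1$. Let $i$ and $j$ be the inclusions of the discrete categories $K_0$ and $K_1$. Let $\gamma:K\to K\times\Delta_1$ send $x\in K_n$ to $(x,n)$.

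A functor $X:K\to\AAA(\cdot)$ gives objects $X_n\in\AAA(K_n)$ and a morphism $\varphi:i_!X_0\to j_*X_1$, because $(j_*X_1)(x)=\prod_{x<y}X(y)$ for $x\in K_0$. Lift $\varphi$ to $\widehat X\in\AAA(K\times\Delta_1)$. Then $\dia\gamma^*\widehat X\cong X$.

Let $Y\in\AAA(K)$ and $u:X\to\dia Y$ be given. Lift the unit $\eta:Y\to j_*j^*Y$ to $\widehat Y\in\AAA(K\times\Delta_1)$. The morphism $u$ defines a morphism of arrows $\varphi\to\eta$, and there is an evident one $\id_Y\to\eta$. By strongness both lift to $\AAA(K\times\Delta_1)$. Applying $\gamma^*$ we get
\[ \gamma^*\widehat X\longrightarrow\gamma^*\widehat Y\longleftarrow Y, \]
where the second morphism is pointwise invertible. So $u$ lifts to $\gamma^*\widehat X\to Y$. Taking for $u$ an identity shows that every $X'\in\AAA(K)$ is isomorphic to the object $\gamma^*\widehat X$ built from $X=\dia X'$, compatibly with $\dia$. Hence $\dia$ is full.

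For $K=\N_0^{\op}$, let $\Lambda$ be the poset $a_0\to b_0\leftarrow a_1\to b_1\leftarrow\cdots$, and let $\kappa:\Lambda\to\N_0^{\op}$ send $a_n$ and $b_n$ to $n$. Let $X\in\AAA(\Lambda)$ invert all $a_n\to b_n$. Then $(\kappa_*X)(n)$ is the homotopy limit of $X$ over $\{a_m,b_m\mid m\le n\}$. If $n>0$, we may delete $a_0$, because $X$ is a right Kan extension there. We may then delete $b_0$, because the inclusion of the rest is a left adjoint. By induction $(\kappa_*X)(n)\cong X(a_n)$. So $\kappa^*$ is fully faithful, and its essential image consists of the objects which invert all $a_n\to b_n$. The claim now follows from the first case, applied to $\Lambda$.
\end{proof}

Thus every cospan and every tower in $\AAA(\cdot)$ has a homotopy limit. Moreover, the homotopy limit of a coherent cospan or tower $Y$ is a \emph{weak limit}: every cone over $\dia Y$ factors through it. Indeed, such a cone lifts to a morphism from a constant diagram to $Y$.

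\begin{LEMMA}\label{INTERLEAVE}
Let $Y\in\AAA(\N_0^{\op})$ have transition morphisms $d_n:Y_{n+1}\to Y_n$. Suppose that there are $\tau_n:Y_{n+1}\to Z$ and $\sigma_n:Z\to Y_n$ with $d_n=\sigma_n\tau_n$ and $\tau_n\sigma_{n+1}=\id_Z$. Then the composite $\holim Y\to Y_1\xrightarrow{\tau_0}Z$ is invertible.
\end{LEMMA}
\begin{proof}
Lift the tower $Y_0\leftarrow Z\leftarrow Y_1\leftarrow Z\leftarrow\cdots$ to a coherent one. By Lemma \ref{LIFT}, its even part is isomorphic to $Y$. Its odd part has invertible transition morphisms, so it is constant with value $Z$. Both inclusions $\N_0^{\op}\to\N_0^{\op}$ are left adjoints. Hence the three towers have the same homotopy limit, compatibly with the projections.
\end{proof}

\subsection{The gluing axiom for all diagrams}

Let $\DD$ be infinite with strong fibers, and assume (R). We use the notation of \ref{SETUP}.

\begin{LEMMA}\label{RHO}
The functor $r_\lambda:\cA_k\to\cA_{k,\lambda}$ has the right adjoint $\rho_\lambda=\iota_{e*}\pr_*$. The exchange morphism $G\rho_\lambda\to\rho_\lambda G_\lambda$ is invertible.
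\end{LEMMA}
\begin{proof}
Pass to right adjoints in (K3). This shows that $\pr_*$ commutes with the pull-back along any morphism of diagrams over $F_3(e)$, compatibly with 2-morphisms. An object on $(I,F)$ is Cartesian if and only if, for each $\mu:i\to j$, it inverts the 2-morphism $(i,\id)\Rightarrow(j,F(\mu))$ between morphisms $F(i)\to(I,F)$. Hence $\pr_*$ preserves Cartesian objects.

Passing to right adjoints in (K1) shows that $\iota_{e*}$ commutes with the pull-backs induced by $w$. Let $i$ be an object of $\wt D_k$ over $e'$. The slice of the fiber over $e$ under $i$ has one component for each $\nu:e'\to e$, and this component has the initial object $\wt\nu(i)$. By (K2),
\[ \iota_{e'}^*\iota_{e*}Y\cong\prod_{\nu:e'\to e}\wt\nu^*Y. \]
So $\iota_{e*}$ takes Cartesian objects to $E$-Cartesian ones.
\end{proof}

\begin{PROP}\label{APPROX}
Let $B\in\cA_1$ and $V\in\cA_2$. Every morphism $b:B\to GV$ factors as $b=G(z)\beta$, with $z:Z\to V$ in $\cA_2$ and an isomorphism $\beta:B\to GZ$.
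\end{PROP}
\begin{proof}
Choose $Z_\lambda\in\cA_{2,\lambda}$ and isomorphisms $\beta_\lambda:r_\lambda B\to G_\lambda Z_\lambda$. We construct a tower $d_n:V_{n+1}\to V_n$ in $\cA_2$ and a cone $b_n:B\to GV_n$, starting with $V_0=V$ and $b_0=b$.

Given $b_n$, let $\sigma_{n,\lambda}:Z_\lambda\to r_\lambda V_n$ be the morphism with
\[ G_\lambda(\sigma_{n,\lambda})\,\beta_\lambda=r_\lambda(b_n). \]
Let $V_{n+1}$ be a homotopy limit of the cospan
\[ V_n\longrightarrow\prod_\lambda\rho_\lambda r_\lambda V_n\longleftarrow\prod_\lambda\rho_\lambda Z_\lambda \]
given by the units and the $\rho_\lambda(\sigma_{n,\lambda})$. It lies in $\cA_2$. By Lemma \ref{RHO}, and since $G$ commutes with homotopy limits, $GV_{n+1}$ is a weak limit of
\[ GV_n\longrightarrow\prod_\lambda\rho_\lambda r_\lambda GV_n\longleftarrow\prod_\lambda\rho_\lambda G_\lambda Z_\lambda. \]
The morphism $b_n$ and the adjoints of the $\beta_\lambda$ form a cone over this cospan. Choose $b_{n+1}:B\to GV_{n+1}$ inducing it.

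Let $\tau_{n,\lambda}:r_\lambda V_{n+1}\to Z_\lambda$ be adjoint to the projection $V_{n+1}\to\rho_\lambda Z_\lambda$. By construction
\[ r_\lambda(d_n)=\sigma_{n,\lambda}\tau_{n,\lambda},\qquad G_\lambda(\tau_{n,\lambda})\,r_\lambda(b_{n+1})=\beta_\lambda. \]
Since $G_\lambda$ is faithful, the second equation gives $\tau_{n,\lambda}\sigma_{n+1,\lambda}=\id$.

Let $Z\in\cA_2$ be a homotopy limit of the tower, with projection $z:Z\to V_0$. Since $GZ$ is a weak limit of the $GV_n$, there is $\beta:B\to GZ$ inducing the $b_n$. The functor $r_\lambda$ commutes with homotopy limits. So the composite $\theta_\lambda:r_\lambda Z\to r_\lambda V_1\to Z_\lambda$ is invertible, by Lemma \ref{INTERLEAVE}. We have $G_\lambda(\theta_\lambda)\,r_\lambda(\beta)=\beta_\lambda$. Hence all $r_\lambda(\beta)$ are invertible, and so is $\beta$.
\end{proof}

\begin{proof}[Proof of Main Theorem \ref{MAIN}, 3]
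By Lemma \ref{REDUCTION} it suffices to show that the conservative functor $G$ is an equivalence. It is essentially surjective, by Proposition \ref{APPROX} with $V$ final.

Given $u:GX\to GY$, apply the proposition to $(\id,u):GX\to G(X\times Y)$. We obtain $(z_1,z_2):Z\to X\times Y$ and an isomorphism $\beta$ with $G(z_1)\beta=\id$ and $G(z_2)\beta=u$. Then $z_1$ is invertible and $u=G(z_2z_1^{-1})$. So $G$ is full.

Let $f,g:X\to Y$ satisfy $Gf=Gg$. Let $z:Z\to X$ be a homotopy pull-back of the diagonal of $Y$ along $(f,g)$, so that $fz=gz$. As $GZ$ is a weak limit, $Gz$ has a section. By fullness this section is $G\sigma$ for some $\sigma:X\to Z$. Then $z\sigma$ is invertible, and therefore $f=g$.
\end{proof}

\section{Constructions}\label{SECEX}

\subsection{Bifibrations and sheaves}

\begin{PAR}\label{BIFIB}
Let $\mathcal D\to\cS$ be a Cartesian and coCartesian fibration of $\infty$-categories whose fibers have small limits and colimits. The homotopy categories $\DD(I)=\mathrm h\Fun(I,\mathcal D)$ form an infinite fibered derivator with strong fibers. The required Kan extensions are the relative ones of \cite[4.3.1.11, \S 4.3.3]{HTT}; for ordinary categories this is just Kan's formula. The category $\DD(I,F)^{\cart}$ is the homotopy category of the limit of the $\mathcal D_{F(i)}$ along the functors $F(\mu)^\bullet$.

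If the fibers are presentable, so are the $\infty$-categories of sections \cite[5.5.3.17]{HTT}. For local $\DD$, condition (R) then follows from the adjoint functor theorem.
\end{PAR}

\begin{PROP}\label{SHARP}
Let $\cS$ be small. There is a non-degenerate local fibered derivator satisfying the hypotheses of Main Theorem \ref{MAIN}, 3 whose strong equivalences are exactly the \v{C}ech weak equivalences.
\end{PROP}
\begin{proof}
Let $a$ denote sheafification, and apply \ref{BIFIB} to the presentable $\infty$-categories $\mathcal D_T=\Sh(\cS)_{/aT}$. Here $f_\bullet$ is composition and $f^\bullet$ is pull-back. Every morphism is $\DD$-local, because $a$ is left exact and colimits are universal. Covers become effective epimorphic families, so $\DD$ is local. It is non-degenerate because the initial sheaf is strict.

By descent \cite[6.1.3.9]{HTT}, $\DD(D)^{\cart}$ is the homotopy category of $\Sh(\cS)_{/aND}$, and $w^*$ is the pull-back along $aNw$. The counit of this adjunction at the final object is $aNw$ itself. So $w$ is strong if and only if $aNw$ is invertible.
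\end{proof}

\begin{KOR}
For any $\cS$ and any local fibered derivator $\DD$, the smallest localizer in $\Cat(\cS)$ consists of strong $\DD$-equivalences.
\end{KOR}
\begin{proof}
For small $\cS$ the \v{C}ech weak equivalences form a localizer, by Proposition \ref{SHARP} and Main Theorem \ref{MAIN}, 3 (see also \cite{Hor21}). This extends to all $\cS$: each instance of an axiom involves only a set of diagrams and covers, so by \ref{NERVE} its hypotheses hold in a single $\cS_0$. Now apply Main Theorem \ref{MAIN}, 1.
\end{proof}

In particular, the descent statements for finite hypercovers in \cite[\S 2.5]{Hor15} hold for every (co)local fibered derivator over $\cS$ with domain $\Cat$.

\subsection{A counterexample}

We construct a morphism which is strong over the two members of a cover but not over their intersection, and for which gluing fails as a result.

\begin{PAR}
Let $B$ be the lattice with five elements $o<m<\mathrm{ev},\mathrm{od}<\top$, where $\mathrm{ev}$ and $\mathrm{od}$ are incomparable. Let $\cS$ be the product of $B$ with the lattice of subsets $V\subset\{1,2\}$. The covers are the non-empty families $\{(b,V_k)\to(b,V)\}$ with $\bigcup_kV_k=V$. They form a pre-topology.

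Let $O_m$ be the ordered class of all small ordinals. Let $O_{\mathrm{ev}}$ and $O_{\mathrm{od}}$ be the subclasses of even and of odd ordinals, where limit ordinals count as even. Define large posets $K(b,V)$ as follows. We put $K(o,V)=\cdot$ and $K(\top,V)=\emptyset$. For the three other $b$, the poset $K(b,V)$ is a disjoint union of two \emph{sheets}, indexed by $\epsilon\in\{1,2\}$. The sheet $\epsilon$ is $O_b^{\op}$ if $\epsilon\in V$, and a point otherwise.

A morphism $f:(b',V')\to(b,V)$ induces $K(f):K(b,V)\to K(b',V')$. On each sheet it is either the inclusion $O_b^{\op}\subset O_{b'}^{\op}$ or the map to a point. This makes $K$ a contravariant functor.
\end{PAR}

\begin{PAR}
Let $\cM$ be a non-trivial $\infty$-category with small limits and colimits. Let $\mathcal D_{(b,V)}\subset\Fun(K(b,V),\cM)$ be the full subcategory of \emph{eventually constant} functors, that is, of those whose transition morphisms are invertible beyond some small ordinal. A small family of such functors has a common bound. So $\mathcal D_{(b,V)}$ has small limits and colimits, computed pointwise, and it is stable if $\cM$ is.

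Let $f_\bullet$ be restriction along $K(f)$. It has a right adjoint $f^\bullet$, given by right Kan extension. Along $O_b^{\op}\to\cdot$ this is the eventual value. Along $\cdot\sqcup\cdot\to\cdot$ it is the product, and from $\emptyset$ it is the final object. Along the inclusion $O_b^{\op}\subset O_m^{\op}$ it is given by the small limits
\begin{equation}\label{RAN}
(f^\bullet X)(\beta)=\lim_{\alpha\in O_b,\ \alpha\le\beta}X(\alpha),
\end{equation}
which are again eventually constant. By \ref{BIFIB} we obtain an infinite fibered derivator $\DD$ with strong fibers.
\end{PAR}

\begin{LEMMA}
The fibered derivator $\DD$ is local.
\end{LEMMA}
\begin{proof}
Let $f:(b,V')\to(b,V)$ be a member of a cover. For $b\in\{o,\top\}$ the functor $f^\bullet$ is the identity. Otherwise it takes the eventual value on the sheets $\epsilon\in V\setminus V'$ and leaves the other sheets unchanged. This commutes with small colimits.

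For a morphism $g$ with target $(b,V)$, the functor $K(g)$ maps each infinite sheet either to a point or onto an unbounded part of an infinite sheet. In both cases restriction commutes with taking the eventual value. So the exchange morphism is invertible.

Finally, in a cover each sheet is left unchanged by at least one member. So the pull-backs are jointly conservative.
\end{proof}

\begin{proof}[Proof of Main Theorem \ref{MAIN}, 4]
For $V\subset\{1,2\}$ let $D^V$ be the diagram
\[ (\mathrm{ev},V)\longleftarrow(m,V)\longrightarrow(\mathrm{od},V). \]
Let $w^V:(o,V)\to D^V$ be given by $(o,V)\to(m,V)$. The Cartesian objects on $D^V$ can be computed sheet by sheet. A sheet $\epsilon\notin V$ contributes $\cM\times_\cM\cM\simeq\cM$.

On a sheet $\epsilon\in V$ the two pull-back functors (\ref{RAN}) are fully faithful. So a Cartesian object amounts to a functor $X:O_m^{\op}\to\cM$ which is a right Kan extension both of its even part and of its odd part. Every ordinal $\beta$ lies outside one of these two parts. By (\ref{RAN}), $X(\beta)$ is then a limit of objects $X(\alpha)$ with $\alpha<\beta$. By transfinite induction, all $X(\beta)$ are final. Such a sheet therefore contributes the trivial category.

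It follows that $(w^V)^*$ on Cartesian objects is induced by the product functor
\[ \cM^{\{1,2\}\setminus V}\longrightarrow\cM. \]
This is an equivalence for $V=\{1\}$ and for $V=\{2\}$. For $V=\{1,2\}$ it is the inclusion of the final object, which is not an equivalence. But $w^{\{1\}}$ and $w^{\{2\}}$ are the base changes of $w^{\{1,2\}}$ to the members of the cover
\[ \{(\top,\{1\})\to(\top,\{1,2\}),\ (\top,\{2\})\to(\top,\{1,2\})\}. \]
So (L3) fails.

To make $\DD$ non-degenerate, add one isolated point to every $K(b,V)$. This multiplies all fibers, and the categories of Cartesian objects above, by $\cM$. It affects neither locality nor the conclusion. Taking for $\cM$ the $\infty$-category of spectra gives stable fibers.
\end{proof}

\begin{BEM}
For $\cM=\{0<1\}$ the example involves only ordinary categories: the $\mathcal D_{(b,V)}$ are large posets with all small suprema and infima. For every $\cM$ the example satisfies all hypotheses of Main Theorem \ref{MAIN}, 3 except (R). Hence (R) cannot be omitted from part 3, and the condition on $D_2$ cannot be omitted from part 2.
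\end{BEM}

\end{document}
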